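\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\abs}[1]{|#1|}

\begin{document}
\title{On the accuracy in a combinatorial central limit theorem:\\
a short proof with smaller constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the explicit Berry--Esseen type
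inequality of Roos (Teor.\ Veroyatnost.\ i Primenen., 67, 150--175, 2022)
in the combinatorial central limit theorem, with smaller constants. The
proof uses Stein's method and Bolthausen's induction. Two observations
remove most of the usual work: a bound written in the second differences
of the matrix passes to submatrices without truncation or recentring, and
the derivative of the solution of Stein's equation is a difference of two
distribution functions. As a by-product, Bolthausen's inequality holds
with the constant $49$.
\end{abstract}

\section{Introduction and main result}\label{s1}
Error bounds of the correct order in Hoeffding's \cite{Hoeffding}
combinatorial central limit theorem have been obtained both by Stein's
method and by characteristic functions. The proofs are much longer than
those for independent summands, especially when the constants are
explicit. Here we prove the inequality of Roos \cite{Roos} by an argument
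that needs only elementary calculus and whose numerical part can be
checked by hand.

Let $n\geq2$, $\set{n}=\{1,\dots,n\}$, and let $\set{n}_{\neq}^2$ be the
set of ordered pairs of distinct elements of $\set{n}$. For a matrix
$A=(a_{j,r})\in\RR^{n\times n}$ and a uniform random permutation $\pi$ of
$\set{n}$, put
\[
S_n=\sum_{j=1}^na_{j,\pi(j)},\qquad
\mu=\EE S_n=\frac1n\sum_{j,r=1}^na_{j,r},\qquad
\sigma=(\Var\, S_n)^{1/2}.
\]
We write $\Phi$ and $\phi$ for the standard normal distribution function
and density; note that $\phi\leq\frac25$. If $\sigma>0$, the quantity to
be estimated is
\[
\Delta=\sup_{x\in\RR}
\Bigl|P\Bigl(\frac{S_n-\mu}{\sigma}\leq x\Bigr)-\Phi(x)\Bigr|.
\]
As in \cite{Roos}, we use the second differences
$b_{j,k,r,s}=a_{j,r}-a_{k,r}-a_{j,s}+a_{k,s}$, which vanish if $j=k$ or
$r=s$, and the function
\[
\gamma(x)=\frac{1}{n^2(n-1)}
\sum_{(j,k)\in\set{n}_{\neq}^2}\sum_{(r,s)\in\set{n}_{\neq}^2}
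b_{j,k,r,s}^2\min\{1,x\abs{b_{j,k,r,s}}\},\qquad x\geq0.
\]
This function is non-decreasing, and
\begin{equation}\label{scale}
\gamma(cx)\leq c\gamma(x)\quad\mbox{for }c\geq1.
\end{equation}

Let $\widetilde{a}_{j,r}=n^{-2}\sum_{k,s}b_{j,k,r,s}$ be the entries of
the doubly centred matrix. Bolthausen \cite{Bolthausen} combined Stein's
method with an induction on $n$ to show that
\begin{equation}\label{bolt}
\Delta\leq\frac{C_0}{n\sigma^3}\sum_{j,r=1}^n\abs{\widetilde{a}_{j,r}}^3
\end{equation}
for an unspecified absolute constant $C_0$; see also
\cite[Chapter 6]{CGS}. Chen and Fang \cite{ChenFang}, who also allow
random entries, obtained $C_0\leq451$ from a concentration inequality. As
reported in \cite{Roos}, Thanh \cite{Thanh} reached $C_0\leq90$ by zero
biasing and induction. Frolov \cite{Frolov} deduced bounds with truncated
moments from inequalities like \eqref{bolt} by a further truncation
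argument. Finally, Roos \cite[Theorem 1.1]{Roos} proved that
\begin{equation}\label{roos}
\Delta\leq\frac{15.84}{\sigma^2}\,\gamma\Bigl(\frac{0.65}{\sigma}\Bigr).
\end{equation}
His proof rests on an identity for permanents, a permanental inequality
from the separate paper \cite{RoosPerm}, Esseen's smoothing inequality,
and a numerical choice of five parameters. We prove the following.

\begin{theorem}\label{main}
For every $n\geq2$ and every $A\in\RR^{n\times n}$ with $\sigma>0$,
\begin{equation}\label{new}
\Delta\leq\frac{1}{\sigma^2}\,\gamma\Bigl(\frac{3}{\sigma}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item By \eqref{scale}, we have
$\gamma(3/\sigma)\leq4.62\,\gamma(0.65/\sigma)$. So Theorem \ref{main}
implies \eqref{roos}, even with $4.62$ in place of $15.84$.

\item According to \cite[Lemma 1.1]{Roos}, which we use only in this
remark,
$\gamma(x)\leq\frac{16}{n-1}\sum_{j,r}
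\widetilde{a}_{j,r}^2\min\{1,x\abs{\widetilde{a}_{j,r}}\}$. Hence
\[
\Delta\leq\frac{48}{(n-1)\sigma^3}
\sum_{j,r=1}^n\abs{\widetilde{a}_{j,r}}^3.
\]
For $n\geq49$, this gives \eqref{bolt} with $C_0=49$. For $n<49$, the
same bound is trivial: by H\"older's inequality and Hoeffding's formula
$\sum_{j,r}\widetilde{a}_{j,r}^2=(n-1)\sigma^2$, its right-hand side is
at least $49(n-1)^{3/2}/n^2\geq49/\sqrt{8n}>1$.
\end{enumerate}
\end{remark}

The closest earlier proofs are those of Bolthausen and Thanh. The overall
plan is Bolthausen's: smooth, change the permutation in at most four
places, and apply the induction hypothesis to the remaining submatrix.
Lemma \ref{identity} is Stein's exchangeable pair identity \cite{Stein},
in the form that underlies Goldstein's zero bias coupling
\cite{Goldstein05,Goldstein07}. The simplification comes from two
changes.

First, we run the induction on \eqref{new} and not on \eqref{bolt}. The
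second differences of a submatrix are among those of $A$. Therefore no
matrix has to be recentred, no entry has to be truncated, and small
values of $n$ need no separate treatment. The elementary inequalities
used for this in Lemmas \ref{reduced} and \ref{coupling}(a) are variants
of ones in \cite[Section 4]{Roos}, and are proved here again.

Second, Stein's equation expresses $f'(x)$ through an indicator and the
term $xf(x)$. These are usually estimated separately, the latter by
moment bounds. But $xf(x)$ is known to be monotone and bounded (see
\cite[Lemma 2.3]{CGS}), so a single bound on a conditional density
handles both terms. This also produces the minimum in $\gamma$.

Related ideas occur in other settings. As far as we recall, Rai\v{c}
\cite{Raic} exploits the bounded variation of $f'$ in the induction for
independent summands. Janisch \cite{Janisch} has recently obtained a
truncated moment bound for dependency graphs by Stein's method and
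induction.

In Section \ref{s2}, we derive Theorem \ref{main} from a recursive
inequality (Proposition \ref{recursion}) and an estimate for submatrices
(Lemma \ref{reduced}). Section \ref{s3} describes the coupling. The
proposition is proved in Section \ref{s4} and the lemma in
Section \ref{s5}.

\section{Proof of Theorem \ref{main}}\label{s2}
A \emph{reduced matrix} is a matrix $A'$ obtained from $A$ by deleting
$\ell$ rows and $\ell$ columns, where $2\leq\ell\leq\min\{4,n\}$. We
write $\sigma_{A'}$, $\Delta_{A'}$, and $\gamma_{A'}$ for the quantities
of Section \ref{s1} formed with $A'$. If $A'$ has order $0$ or $1$, we
put $\sigma_{A'}=0$.

\begin{proposition}\label{recursion}
Let $\sigma=1$ and $\eps,p\in(0,\infty)$. Suppose that every reduced
matrix $A'$ satisfies
\begin{equation}\label{hyp}
\sigma_{A'}>0\quad\mbox{and}\quad
\frac{2}{5\sigma_{A'}}+\frac{\Delta_{A'}}{\eps}\leq p.
\end{equation}
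Then
\[
\Delta\leq\frac34\gamma(p)+\frac{2\eps}{5}+\frac{\eps^2}{3}.
\]
\end{proposition}

\begin{lemma}\label{reduced}
Let $\sigma=1$ and $\gamma(3)\leq1$. Then every reduced matrix $A'$
satisfies
\[
\sigma_{A'}\geq\frac45\quad\mbox{and}\quad
\frac{1}{\sigma_{A'}^2}\,\gamma_{A'}\Bigl(\frac{3}{\sigma_{A'}}\Bigr)
\leq\frac{10}{9}\gamma(3).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq2$, and suppose that the theorem holds for all orders $m$ with
$2\leq m<n$. Neither side of \eqref{new} changes when $A$ is replaced by
$A/\sigma$, so let $\sigma=1$. Then $\gamma(3)>0$ by \eqref{moments}
below. Since $\Delta\leq1$, we may also assume that $\gamma(3)\leq1$.

By Lemma \ref{reduced}, every reduced matrix $A'$ has
$\sigma_{A'}\geq\frac45$, and hence has order at least $2$. The induction
hypothesis and the same lemma give
$\Delta_{A'}\leq\frac{10}{9}\gamma(3)$. With $\eps=\frac49\gamma(3)$, we
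get
\[
\frac{2}{5\sigma_{A'}}+\frac{\Delta_{A'}}{\eps}\leq\frac12+\frac52=3.
\]
Proposition \ref{recursion} with $p=3$ and the inequality
$\gamma(3)^2\leq\gamma(3)$ now yield
\[
\Delta\leq\Bigl(\frac34+\frac{8}{45}+\frac{16}{243}\Bigr)\gamma(3)
\leq(0.75+0.18+0.07)\,\gamma(3)=\gamma(3).\qedhere
\]
\end{proof}

\section{A coupling by two transpositions}\label{s3}
In this section, $A$ is any real matrix of order $n\geq2$, possibly with
$\sigma=0$. For a permutation $\rho$ of $\set{n}$, let
$w(\rho)=\sum_{j}a_{j,\rho(j)}-\mu$, and put $W=w(\pi)$. Let
$\langle r,s\rangle$ be the transposition of $r$ and $s$, or the identity
if $r=s$. Exchanging the values of $\rho$ at $j$ and $k$ gives
\begin{equation}\label{swap}
w(\rho\circ\langle j,k\rangle)=w(\rho)-b_{j,k,\rho(j),\rho(k)}.
\end{equation}

Let $(J,K)$ and $(L,M)$ be uniform on $\set{n}_{\neq}^2$, with $(J,K)$,
$(L,M)$, and $\pi$ independent. We modify $\pi$ so that first $J$ is
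mapped to $L$ and then $K$ is mapped to $M$:
\[
\pi_1=\langle L,\pi(J)\rangle\circ\pi,\qquad
\pi_2=\langle M,\pi_1(K)\rangle\circ\pi_1.
\]
Neither $M$ nor $\pi_1(K)$ equals $L$, so $\pi_2(J)=L$ and $\pi_2(K)=M$.
Put
\[
B_0=b_{J,K,L,M},\qquad
B_1=b_{J,\pi^{-1}(L),\pi(J),L},\qquad
B_2=b_{K,\pi_1^{-1}(M),\pi_1(K),M}.
\]
Then $B_0$ is independent of $W$, and \eqref{swap} shows that
$W_2:=w(\pi_2)=W-B_1-B_2$.

\begin{lemma}\label{identity}
For every function $F:\RR\to\RR$,
\begin{equation}\label{stein}
\EE\bigl(WF(W)\bigr)
=\frac{n-1}{4}\,\EE\bigl(B_0(F(W_2)-F(W_2-B_0))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix the values of $J,K,L,M$. Each $\rho$ with $\rho(J)=L$ arises as
$\pi_1$ from exactly $n$ values of $\pi$, namely
$\langle L,r\rangle\circ\rho$ with $r\in\set{n}$. Likewise, each $\rho$
with $\rho(J)=L$ and $\rho(K)=M$ arises as $\pi_2$ from exactly $n-1$
values of $\pi_1$, namely $\langle M,r\rangle\circ\rho$ with $r\neq L$.
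So $\pi_2$ is conditionally uniform on the latter set of permutations. As
$(L,M)$ is uniform, $\pi_2$ is a uniform permutation independent of
$(J,K)$.

For every $\rho$, we have
$\sum_{j,k}b_{j,k,\rho(j),\rho(k)}=2nw(\rho)$. Since
$B_0=b_{J,K,\pi_2(J),\pi_2(K)}$, this means that
$\EE(B_0\mid\pi_2)=\frac{2}{n-1}W_2$. Hence
\[
\EE(WF(W))=\EE(W_2F(W_2))=\frac{n-1}{2}\,\EE(B_0F(W_2)).
\]
Replacing $\pi_2$ by $\pi_2\circ\langle J,K\rangle$ preserves the
distribution of $(J,K,\pi_2)$ and turns $(B_0,W_2)$ into
$(-B_0,W_2-B_0)$. So $\EE(B_0F(W_2))=-\EE(B_0F(W_2-B_0))$, and
\eqref{stein} follows.
\end{proof}

Taking $F(x)=x$ and recalling the definition of $\gamma$, we obtain
\begin{equation}\label{moments}
\sigma^2=\frac{n-1}{4}\,\EE B_0^2,\qquad
\gamma(x)=(n-1)\,\EE\bigl(B_0^2\min\{1,x\abs{B_0}\}\bigr).
\end{equation}
The first identity is the variance formula of \cite{Goldstein07}.

\begin{lemma}\label{coupling}
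\begin{enumerate}[\upshape(a)]
\item For $i\in\{0,1,2\}$ and $p>0$, we have
$(n-1)\,\EE(B_0^2\min\{1,p\abs{B_i}\})\leq\gamma(p)$.

\item Let $Z=(J,K,L,M,\pi(J),\pi(K),\pi^{-1}(L),\pi^{-1}(M))$. Then
$B_0,B_1,B_2$ are functions of $Z$. Given $Z$, the variable $W$ is
distributed as a constant plus $\sum_ja'_{j,\pi'(j)}$, where
$A'=(a'_{j,r})$ is a reduced matrix and $\pi'$ is a uniform permutation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha$ and $\beta$ be permutations of $\set{n}$. Replacing
$(J,K,L,M,\pi)$ by
$(\alpha(J),\alpha(K),\beta(L),\beta(M),\beta\circ\pi\circ\alpha^{-1})$
preserves its distribution. It also applies $\alpha$ to the two row
indices of $B_i$ and $\beta$ to its two column indices. So the index
quadruple of $B_i$ takes all values in
$\set{n}_{\neq}^2\times\set{n}_{\neq}^2$ with the same probability, which
is then at most $(n(n-1))^{-2}$. Outside this set, $B_i=0$. Therefore
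$P(\abs{B_i}>t)\leq P(\abs{B_0}>t)$ for $t\geq0$. Taking expectations in
the pointwise inequality
\[
(B_0^2-t^2)\bigl(\one_{\{\abs{B_0}>t\}}-\one_{\{\abs{B_i}>t\}}\bigr)\geq0
\]
now gives
$\EE(B_0^2\one_{\{\abs{B_i}>t\}})\leq\EE(B_0^2\one_{\{\abs{B_0}>t\}})$.
Integrate over $t\in[0,1/p]$, multiply by $(n-1)p$, and use
\eqref{moments}.

(b) The first claim is clear for $B_0$ and $B_1$. For $B_2$, let
$\rho=\langle L,\pi(J)\rangle$. Then $\pi_1(K)=\rho(\pi(K))$ and
$\pi_1^{-1}(M)=\pi^{-1}(\rho(M))$, where $\rho(M)\in\{L,M\}$, so both are
determined by $Z$. Prescribing $Z$ amounts to prescribing $J,K,L,M$ and
the values of $\pi$ on the set $\{J,K,\pi^{-1}(L),\pi^{-1}(M)\}$, which
has two, three, or four elements. The rest of $\pi$ is then a uniform
bijection between the remaining rows and the remaining columns.
\end{proof}

\section{An auxiliary result and the proof of
Proposition \ref{recursion}}\label{s4}
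For fixed $z\in\RR$ and all $x\in\RR$, let
\[
f(x)=\frac{\Phi(\min\{x,z\})\,\Phi(-\max\{x,z\})}{\phi(x)},\qquad
g(x)=xf(x)+\one_{\{x\leq z\}}-\Phi(z).
\]
Then $f$ is continuous, and $\phi'(x)=-x\phi(x)$ gives $f'(x)=g(x)$ for
$x\neq z$. This is Stein's equation.

\begin{lemma}\label{monotone}
We have $\abs{g}\leq1$. If a random variable $X$ has a density bounded by
$p$, then
\[
\bigl|\EE\bigl(g(X)-g(X-y)\bigr)\bigr|\leq\min\{1,p\abs{y}\}
\quad\mbox{for all }y\in\RR.
\]
\end{lemma}

\begin{proof}
The continuous function
$h(x)=x\Phi(x)/\phi(x)=x\int_0^\infty\ee^{xt-t^2/2}\,\dd t$ is increasing
on $[0,\infty)$. For $x<0$, it equals
$-\int_0^\infty\ee^{-s-s^2/(2x^2)}\,\dd s$. So $h$ is increasing on $\RR$
and $h(-\infty)=-1$. Now $xf(x)$ equals $(1-\Phi(z))h(x)$ for $x\leq z$
and $-\Phi(z)h(-x)$ for $x\geq z$. Hence both
\[
H_1(x)=xf(x)+1-\Phi(z)\quad\mbox{and}\quad H_2(x)=\one_{\{x>z\}}
\]
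are non-decreasing, with limits $0$ at $-\infty$ and $1$ at $\infty$.
Since $g=H_1-H_2$, we get $\abs{g}\leq1$. For $y\geq0$ and $i\in\{1,2\}$,
\[
0\leq\EE\bigl(H_i(X)-H_i(X-y)\bigr)
\leq p\int_{\RR}\bigl(H_i(x)-H_i(x-y)\bigr)\,\dd x=py.
\]
Thus both expectations lie in $[0,\min\{1,py\}]$, and they differ by at
most $\min\{1,py\}$. For $y<0$, apply this to $X-y$ and $-y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recursion}]
Let $U$ be uniform on $[-\eps,\eps]$ and $V$ be uniform on $[0,1]$,
independent of each other and of the variables of Section \ref{s3}. Put
$X=W+U$ and $Y=B_1+B_2+VB_0$. We apply \eqref{stein}, conditionally on
$U$, to $F(x)=f(x+U)$. Since $f$ is an indefinite integral of $g$, this
gives
\[
\EE(Wf(X))=\frac{n-1}{4}\,\EE\bigl(B_0^2\,g(W_2+U-VB_0)\bigr)
=\frac{n-1}{4}\,\EE\bigl(B_0^2\,g(X-Y)\bigr).
\]
As $B_0$ is independent of $X$ and $\sigma=1$, it follows from
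\eqref{moments} that $\EE g(X)=\frac{n-1}{4}\EE(B_0^2\,g(X))$. Therefore
\begin{align}
P(X\leq z)-\Phi(z)
&=\EE g(X)-\EE(Wf(X))-\EE(Uf(X))\nonumber\\
&=\frac{n-1}{4}\,\EE\bigl(B_0^2(g(X)-g(X-Y))\bigr)-\EE(Uf(X)).
\label{split}
\end{align}

To bound the first term in \eqref{split}, condition on $(Z,V)$. By
Lemma \ref{coupling}(b), $B_0$ and $Y$ are then constant. With the
reduced matrix $A'$ of that lemma, the conditional density of $X$ at $x$
is
\[
\frac{P(x-\eps<W\leq x+\eps\mid Z)}{2\eps}
\leq\frac{1}{2\eps}
\Bigl(\frac25\cdot\frac{2\eps}{\sigma_{A'}}+2\Delta_{A'}\Bigr)\leq p,
\]
where we used $\phi\leq\frac25$ and \eqref{hyp}. By Lemmas \ref{monotone}
and \ref{coupling}(a), the modulus of the first term is thus at most
\[
\frac{n-1}{4}\,\EE\bigl(B_0^2\min\{1,p\abs{Y}\}\bigr)
\leq\frac{n-1}{4}\sum_{i=0}^2\EE\bigl(B_0^2\min\{1,p\abs{B_i}\}\bigr)
\leq\frac34\gamma(p).
\]
For the second term, $\EE(Uf(W))=0$ and $\abs{g}\leq1$ give
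\[
\abs{\EE(Uf(X))}=\bigl|\EE\bigl(U(f(W+U)-f(W))\bigr)\bigr|
\leq\EE U^2=\frac{\eps^2}{3}.
\]
Hence $\abs{P(X\leq z)-\Phi(z)}\leq\frac34\gamma(p)+\frac{\eps^2}{3}$ for
all $z\in\RR$. The assertion follows, since
$P(X\leq x-\eps)\leq P(W\leq x)\leq P(X\leq x+\eps)$ and
$\abs{\Phi(x\pm\eps)-\Phi(x)}\leq\frac{2\eps}{5}$ for all $x\in\RR$.
\end{proof}

\section{Remaining proof}\label{s5}
\begin{proof}[Proof of Lemma \ref{reduced}]
Let $m$ be the order of $A'$. Let $D$ be the event that $J$ or $K$ is a
deleted row, or that $L$ or $M$ is a deleted column. Each of the four
indices is uniform on $\set{n}$, so $P(D)\leq16/n$. Put
$\psi(x)=x^2\min\{1,3\abs{x}\}$ and
\[
u=(n-1)\,\EE(\psi(B_0)\one_D),\qquad
\tau=\Bigl(\frac{n-1}{4}\,\EE(B_0^2\one_{D^c})\Bigr)^{1/2}.
\]
By \eqref{moments}, we have $u\leq\gamma(3)\leq1$ and $\tau\leq1$. The
function $x^2-\psi(x)$ attains its maximum $\frac{4}{243}$ at
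$\abs{x}=\frac29$. Hence
\[
1-\tau^2=\frac{n-1}{4}\,\EE(B_0^2\one_D)
\leq\frac u4+\frac{n-1}{243}P(D)\leq\frac u4+\frac{16}{243}.
\]
It follows that $\tau^2\geq\frac34-\frac{16}{243}>(\frac45)^2$ and, by
the convexity of $t\mapsto t^{3/2}$, that
\begin{equation}\label{tau}
\tau^3\geq1-\frac32(1-\tau^2)\geq\frac{73}{81}-\frac{3u}{8}
\geq\frac{9}{10}(1-u).
\end{equation}

Since $\tau>0$, the event $D^c$ has positive probability, so $m\geq2$.
Given $D^c$, the variable $B_0$ is a uniformly chosen second difference
of $A'$. Applying \eqref{moments} to $A'$, we find that
\[
\sigma_{A'}^2=\theta\tau^2,\qquad
\gamma_{A'}(3)=\theta(\gamma(3)-u),\qquad\mbox{where }
\theta=\frac{m-1}{(n-1)P(D^c)}=\frac{n^2(n-1)}{m^2(m-1)}\geq1.
\]
In particular, $\sigma_{A'}\geq\tau\geq\frac45$. Finally, \eqref{scale},
the assumption $\gamma(3)\leq1$, and \eqref{tau} give
\[
\frac{1}{\sigma_{A'}^2}\,\gamma_{A'}\Bigl(\frac{3}{\sigma_{A'}}\Bigr)
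\leq\frac{1}{\theta\tau^2}\,\gamma_{A'}\Bigl(\frac{3}{\tau}\Bigr)
\leq\frac{\gamma(3)-u}{\tau^3}
\leq\frac{1-u}{\tau^3}\,\gamma(3)
\leq\frac{10}{9}\gamma(3).\qedhere
\]
\end{proof}

\end{document}
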